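\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cu}{\mathrm{cu}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hr}{\hat\rho}

\begin{document}
\title{The Sharp Loss of Regularity at Normally Hyperbolic Trapping}
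\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the loss of regularity in the propagation of singularities into a normally hyperbolic trapped set on an asymptotically stationary spacetime. Its polynomial order is the ratio of the subprincipal symbol to the expansion rate. This is the endpoint of the range obtained by Jia, and the estimate holds in every gap between half-integer values of the ratio, rather than only below $\frac12$. For scalar waves on Kerr and Kerr-de Sitter spacetimes with perturbations decaying at an integrable rate, the loss is logarithmic. Examples show that the estimates are optimal, and that a logarithmic loss can fail for symmetric operators with more slowly decaying coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The exterior of a rotating black hole is described by a Kerr(-de Sitter) metric $g_{\mathfrak m,\mathfrak a}$ on $\R_t\times(r_e,r_c)\times\mathbb S^2$. Some of its null geodesics remain in a spatially compact set for all time. H\"ormander's propagation theorem gives no control along them that is uniform as $t\to\infty$. Because this trapping is normally hyperbolic, such control can still be obtained, but it is weaker than in the non-trapping case. The difference is called the \emph{loss}. Some loss is unavoidable \cite{Sb}.

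Let $\bp_1$ be the normalized symbol of the skew-adjoint part of the operator, and let $\nu_{\min}$ be the minimal normal expansion rate at the trapped set $\Gamma$. For asymptotically stationary operators with $\sup_\Gamma\bp_1<\frac12\nu_{\min}$, Hintz \cite{Hi} proved an estimate with a loss of one derivative. Under the same condition, Jia \cite{Jia} lowered the loss to any number strictly larger than
\begin{equation}\label{eq:jia}
\max\{0,\sup\nolimits_\Gamma\bp_1\}/\nu_{\min}.
\end{equation}
For stationary symmetric operators the loss is logarithmic \cite{WZ}. In \cite[Section 1]{Jia2}, the result of \cite{Jia} is read as an indication that the same is true in the time-dependent case.

In this paper we reach the endpoint \eqref{eq:jia} and go past the threshold $\frac12\nu_{\min}$. We also show that the logarithmic loss does hold for perturbations of size $t^{-\beta}$ with $\beta>1$, and that it can fail when $\beta<1$.

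\subsection{The main result}
Let $X$ be a closed manifold, and let $M$ be the compactification of $\R_t\times X$ in time, with $\tau=t^{-1}$ near $t=+\infty$. We consider an operator $P$ of order $m$, acting on sections of a Hermitian bundle, with real scalar principal symbol $p$. We assume that $P$ differs from a stationary operator by $O(t^{-\beta})$ for some $\beta>0$, and that its Hamilton flow is normally hyperbolic at a compact set $\Gamma$ over $\{\tau=0\}$. The precise assumptions, which are those of \cite{Hi,Jia}, are listed in Section \ref{sec:assumptions}.

Let $\Gamma^{u/s}$ be the unstable and stable manifolds, including their parts $\bar\Gamma^{u/s}$ over $\tau=0$. Let $\hr$ be a defining function of fiber infinity, and set
\[
\bH_p=\hr^{m-1}H_p,\qquad \bp_1=\hr^{m-1}\sigma^{m-1}\big(\tfrac1{2i}(P-P^*)\big).
\]
In this introduction $\bH_pt>0$. We write $\bar w^u\geq\nu_{\min}$ for the rate at which the flow at $\tau=0$ contracts the defining function of $\bar\Gamma^u$. Our condition on the subprincipal symbol is:
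\begin{equation}\label{eq:gap}
\text{the eigenvalues of $\bp_1/\bar w^u$ on $\Gamma$ lie in one component of $\R\setminus(\tfrac12+\N_0)$.}
\end{equation}
Let $\kappa$ be the smallest nonnegative number with $\bp_1\leq\kappa\bar w^u$ on $\Gamma$.

We measure losses smaller than any power by the norms
\[
\|v\|_{s,\mu;\varpi}=\|\varpi(\log\la D\ra)\la D\ra^s\la t\ra^\mu v\|_{L^2}
\]
and the associated cusp wavefront sets $\WF_\cu^{s,\mu;\varpi}$. The index $\varpi$ is omitted when $\varpi=1$. With $\mu_+=\max\{\mu,0\}$, put
\begin{equation}\label{eq:weights}
\ell(y)=\begin{cases}y^{1/2},&\kappa=0,\\ 1,&\kappa>0,\end{cases}
\qquad
\omega(y)=\begin{cases}y^{\mu_+},&\beta>1,\\ y^{C},&\beta=1,\\ \exp(Cy^{1-\beta}),&0<\beta<1.\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $P$ satisfies the assumptions of Section \ref{sec:assumptions} and \eqref{eq:gap}. Let $s,\mu,N\in\R$, and let $C$ in \eqref{eq:weights} be large enough, depending on $P,s,\mu,N$. If $v\in H_\cu^{-N,\mu}(M)$, $Pv=f$, and
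\[
\WF_\cu^{s+\kappa,\mu}(v)\cap(\Gamma^s\setminus\Gamma)=\emptyset,\qquad
\WF_\cu^{s+\kappa-m+1,\mu;\ell}(f)\cap\Gamma=\emptyset,
\]
then $\WF_\cu^{s,\mu;1/(\ell\omega)}(v)\cap\Gamma=\emptyset$.
\end{thm}

For example, let $\beta>1$ and $\mu\leq0$. If $\kappa>0$, the loss is exactly $\kappa$ derivatives, in ordinary Sobolev spaces. If $\kappa=0$, the loss is $(\log\la D\ra)^{1/2}$ relative to the incoming regularity and $\log\la D\ra$ relative to $f$. The quantitative version is Theorem \ref{thm:estimate}.

\begin{rmk}\label{rmk:backward}
Regularity also propagates from $\Gamma^u\setminus\Gamma$ into $\Gamma$. In that case $\bp_1/\bar w^u$ is replaced by $-\bp_1/\bar w^s$, with $\bar w^s$ the expansion rate, and $\mu_+$ by $\max\{-\mu,0\}$. Our proof covers both directions.
\end{rmk}

\begin{rmk}
If $\sup_\Gamma\bp_1<\frac12\nu_{\min}$, then \eqref{eq:gap} holds and $\kappa$ is at most \eqref{eq:jia}. Since $(\ell\omega)(\log|\zeta|)$ grows more slowly than any power of $|\zeta|$, Theorem \ref{thm:main} improves the loss in \cite{Jia} for every $\beta>0$ and every $\mu$. Our direction of propagation is that of the estimate \cite[Theorem 3.3]{Jia}, and we compare with its orders at fiber infinity. The summary \cite[Theorem 1.1]{Jia} places the hypothesis on $\Gamma^u$, for which see Remark \ref{rmk:backward}.
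\end{rmk}

\begin{rmk}
Proposition \ref{prop:sharp} shows the following. For $\beta>1$, the norm in the conclusion cannot be improved when $\mu\geq0$, nor can the norm of $f$ when $\mu=0$. For $\beta\leq1$, the form of $\omega$ cannot be improved, even for symmetric operators. At half-integers, an estimate with a finite loss need not exist. This is optimality within the class of operators considered. We do not prove a lower bound for each individual $P$, and we do not optimize $C$.
\end{rmk}

\subsection{Previous works}
In the stationary, semiclassical setting, the logarithmic loss on the real axis is due to Wunsch and Zworski \cite{WZ}, and under weaker assumptions to Nonnenmacher and Zworski \cite{NZ}. See \cite{MMTT} for Schwarzschild spacetimes and \cite{BBR,Dy} for lower bounds. Dyatlov \cite{Dy} proved the resolvent bound $o(h^{-2})$ in the first spectral gap. For scalar operators whose flow is pinched and $r$-normally hyperbolic for all $r$, he also obtained deeper gaps, with integer losses which he notes can be lowered by interpolation. Condition \eqref{eq:gap} is the counterpart of these gaps. Our proof does not use $r$-normal hyperbolicity once the manifolds $\Gamma^{u/s}$ are given.

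For time-dependent operators, the closest results are \cite{Hi,Jia}. The estimate of \cite{Hi} is the trapping input in Hintz's recent treatment of asymptotically flat spacetimes \cite[Proposition 7.10]{Hi26}. Hintz and Vasy \cite{HV} proved estimates in norms that degenerate at $\Gamma$. Amar \cite{Am} proved lossless estimates below the first threshold in coisotropic spaces, which correspond to the loss of one ordinary derivative. Morawetz estimates on perturbations of Kerr which degenerate at the trapped set are proved in \cite{LT,MS}.

Several ideas below come from these works. Commuting the equation with powers of a quantized defining function of $\Gamma^u$ is the method of \cite{Dy,Hi}. The normalization in Lemma \ref{lmm:rate} and the basic model in Section \ref{sec:sharp} also appear in \cite{Dy}. Using second microlocalization to reduce the loss is the idea of \cite{Jia}, where $\Gamma^u$ is resolved at the scale $\hr^\alpha$ with $\alpha<1$. We resolve $\Gamma^s$ at the scale $\hr$ (compare \cite{SZ}), and we do so with functions of a self-adjoint operator, as in Mourre theory \cite{Mo}. Our dyadic treatment of the endpoint is modeled on Agmon and H\"ormander \cite{AH}, and our regularized escape function is related to that of \cite{WZ}.

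\subsection{Structure of this paper}
Section \ref{sec:micro} develops the functional calculus that we need. Section \ref{sec:statement} lists the assumptions, normalizes the operator and states the microlocal estimate, which is proved in Section \ref{sec:comm}. Section \ref{sec:kerr} treats Kerr(-de Sitter) spacetimes, and Section \ref{sec:sharp} contains the examples.

\section{Microlocal Analysis}\label{sec:micro}

\subsection{Sobolev spaces and operator classes}
We fix a stationary density on $\R\times X$ and a Hermitian bundle pulled back from $X$. The norms of $L^2$ and $H^s$ are written $\|\cdot\|$ and $\|\cdot\|_s$, and $\la D\ra=(9+D_t^2+\nabla_X^*\nabla_X)^{1/2}$.

Let $S^m$ be the class of symbols of type $(1,0)$ with bounds uniform in $t$, and let $\Psi_\infty^m$ be the corresponding uniform algebra \cite{Hi,Jia}. It is invariant under conjugation by $\la t\ra^\mu$. An operator is \emph{residual} if it maps $H^{-N}\to H^N$ for all $N$, and $\Psi^m$ is the sum of $\Psi_\infty^m$ and the residual operators. Wavefront sets and elliptic sets are subsets of the compact space ${}^\cu S^*M$, the product of $[-\infty,\infty]$ with the sphere bundle of $\R\,dt\oplus T^*X$. Statements about symbols refer to large frequencies. Our sign convention is $\sigma(i[A,B])=\{a,b\}=H_ab$, and $\Re A=\frac12(A+A^*)$.

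Besides elliptic estimates we use three standard facts. Their proofs (see \cite[Chapters 18, 23]{Ho} and \cite[Chapters VIII, XII]{Ta}) are uniform in $t$.
\begin{enumerate}
\item[(F1)] If $A\in\Psi^0$ has a nonnegative principal symbol, then $\Re\la Az,z\ra\geq-C\|z\|_{-1/2}^2$. The constant is bounded by a fixed seminorm of $A$ and of that symbol.
\item[(F2)] The map $\varphi\mapsto\varphi(\la D\ra)$ is continuous from $S^m(\R)$ to $\Psi^m$, and the principal symbol is $\varphi((9+|\zeta|^2)^{1/2})$.
\item[(F3)] A symmetric $\Theta\in\Psi^1$ with scalar homogeneous principal symbol $b$ is essentially self-adjoint, and $e^{ir\Theta}$ acts on every $H^s$. For $T\in\Psi^m$, the family
\[
T(r):=e^{-ir\Theta}Te^{ir\Theta}
\]
is smooth in $r$ with values in $\Psi^m$. Its wavefront set is transported by the $H_b$-flow, and so is its principal symbol if that is scalar.
\end{enumerate}

A \emph{slow weight} is a positive function $\varpi$ on $[1,\infty)$ such that $\log\varpi(y)=o(y)$ and all derivatives of $\log\varpi$ of positive order are bounded. By (F2), $\varpi(\log\la D\ra)^{\pm1}\in\Psi^\epsilon$ for every $\epsilon>0$. Hence $\Psi_\infty^0$ acts boundedly for the norm $\|\cdot\|_{s,\mu;\varpi}$. A point lies outside $\WF_\cu^{s,\mu;\varpi}(v)$ if $\|Av\|_{s,\mu;\varpi}<\infty$ for some $A\in\Psi_\infty^0$ that is elliptic there.

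\subsection{Sobolev spaces attached to a first order operator}
Fix $\Theta$ as in (F3). For $\alpha\in\R$ and $\lambda\geq1$, set
\[
\|z\|_{\cH^\alpha_\lambda}=\|\la\Theta/\lambda\ra^\alpha z\|,\qquad \cH^\alpha=\cH^\alpha_1 .
\]

\begin{lmm}\label{lmm:scale}
Let $\alpha\in\R$ and $\varkappa\geq0$.
\begin{enumerate}
\item $\|z\|_{\cH^\varkappa}\lesssim\|z\|_\varkappa$ and $\|z\|_{-\varkappa}\lesssim\|z\|_{\cH^{-\varkappa}}$.
\item Operators in $\Psi^0$ are bounded on $\cH^\alpha_\lambda$, uniformly in $\lambda$. Operators in $\Psi^{-\varkappa}$ map $\cH^\alpha$ to $\cH^{\alpha+\varkappa}$.
\item If $T\in\Psi^0$ and $\Theta$ is elliptic on $\WF'(T)$, then $T$ maps $H^{-\varkappa}$ to $\cH^{-\varkappa}$.
\end{enumerate}
\end{lmm}

\begin{proof}
Part (1) is clear for integers, and follows in general by interpolation and duality.

Commutation with $\Theta$ preserves each $\Psi^m$. Thus the first claim of (2) holds for $\alpha\in\N_0$, and then for all $\alpha$. Let $T\in\Psi^{-\varkappa}$. By (1), $T:L^2\to\cH^\varkappa$. We have $\Theta^kT=\sum_{j\leq k}T_j\Theta^j$ and $T(\Theta+i)^k=\sum_{j\leq k}\Theta^jT_j'$ with $T_j,T_j'\in\Psi^{-\varkappa}$. This gives the second claim for $\alpha=\pm k$, and we interpolate.

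In (3), for each $k\in\N_0$ we can write $T=(\Theta+i)^kT_k$ modulo a residual operator, with $T_k\in\Psi^{-k}$. We interpolate again.
\end{proof}

\subsection{Spectral cutoffs}
Given a small $r_0>0$, we call $\psi$ \emph{admissible} if $\psi(x)=\int k(r)e^{irx}dr$ with $k\in C_c^\infty((-r_0,r_0))$. Then, for any pseudodifferential operator $T$,
\begin{equation}\label{eq:fourier}
T\psi(\Theta/\lambda)=\int\lambda k(\lambda r)e^{ir\Theta}T(r)\,dr .
\end{equation}

\begin{lmm}\label{lmm:avg}
Let $\alpha,\varkappa\geq0$, $j\in\N_0$ and $k\in C_c^\infty(\R)$. Let $T_r$ be any smooth family in $\Psi^{-\varkappa}$, and put $I_\lambda=\int\lambda k(\lambda r)e^{ir\Theta}T_r\,dr$. Then, uniformly for $\lambda\geq1$,
\[
\|(\Theta/\lambda)^jI_\lambda z\|\lesssim\min\big\{\|z\|_{\cH_\lambda^{-\alpha}},\ \lambda^\alpha\|z\|_{\cH^{-\alpha-\varkappa}}\big\}.
\]
\end{lmm}

\begin{proof}
If $2n\geq j+\alpha$, the left side is at most $\|(1+\Theta^2/\lambda^2)^nI_\lambda z\|_{\cH_\lambda^{-\alpha}}$. Write $\Theta^2e^{ir\Theta}=-\partial_r^2e^{ir\Theta}$ and integrate by parts. This gives the bound $C\sum_{l\leq2n}\sup_r\|\partial_r^lT_rz\|_{\cH_\lambda^{-\alpha}}$, with $r$ in a fixed compact set. Now use Lemma \ref{lmm:scale}(2) and $\|\cdot\|_{\cH_\lambda^{-\alpha}}\leq\lambda^\alpha\|\cdot\|_{\cH^{-\alpha}}$.
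\end{proof}

Each additional factor $r$ in the integrand gains $\lambda^{-1}$, since $\lambda r$ can be absorbed into $k$. As $\partial_rT(r)=(i[T,\Theta])(r)$, it follows that
\begin{equation}\label{eq:commutator}
\|[T,\psi(\Theta/\lambda)]z\|\lesssim\lambda^{\alpha-1}\|z\|_{\cH^{-\alpha-\varkappa}}
\quad\text{if }[T,\Theta]\in\Psi^{-\varkappa},\quad \alpha,\varkappa\geq0 .
\end{equation}

Admissible cutoffs are almost microlocal. Suppose that $Q,\tilde Q\in\Psi^0$, and that $\tilde Q=I$ microlocally on the flowout of $\WF'(Q)$ under $H_b$ for times $|r|\leq r_0$. Then $(I-\tilde Q)e^{ir\Theta}Q$ is a smooth residual family for such $r$. So, for every $N$,
\begin{equation}\label{eq:local}
\|(I-\tilde Q)\psi(\Theta/\lambda)Qz\|_N\lesssim(|\psi(0)|+\lambda^{-1})\|z\|_{-N}.
\end{equation}

Finally, let $\psi$ be an even Schwartz function with $\psi(0)=0$, so that $|\psi(x)|\lesssim x^2$. The spectral theorem and Lemma \ref{lmm:scale}(1) give
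\begin{gather}
\|\psi(\Theta/\lambda)z\|_{-\varkappa}\lesssim\lambda^{\alpha-\varkappa}\|z\|_{\cH^{-\alpha}},\qquad 0\leq\varkappa\leq1,\ \alpha\geq-1,\label{eq:band}\\
\int_1^\infty\big(\|\psi(\Theta/\lambda)z\|^2+\lambda^2\|\psi(\Theta/\lambda)z\|_{-1}^2\big)\frac{d\lambda}\lambda\lesssim\|z\|^2.\label{eq:square}
\end{gather}

\section{Statement of the Theorem}\label{sec:statement}

\subsection{Assumptions near the trapped set}\label{sec:assumptions}
Let $P\in P_0+\la t\ra^{-\beta}\Psi_\infty^m$, where $P_0$ is stationary and classical and $\beta>0$. We assume that $P$ and $P_0$ have real, scalar, homogeneous principal symbols $p$ and $p_0$. Let $\hr>0$ be stationary and homogeneous of degree $-1$, and put $\bp=\hr^mp$. We assume the following in a neighborhood of a compact set $\Gamma\subset{}^\cu S^*M\cap\{t=+\infty\}$.
\begin{enumerate}
\item $H_{p_0}\hr=0$, and $\varsigma\bH_{p_0}t>0$ for a fixed sign $\varsigma=\pm1$.
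\item There are real homogeneous symbols $\phi^{u/s},w^{u/s},r^{u/s}\in S^0$ with
\[
\bH_p\phi^u=-w^u\phi^u+r^u\bp,\qquad\bH_p\phi^s=w^s\phi^s+r^s\bp .
\]
The functions $\phi^{u/s},w^{u/s}$ agree modulo $\la t\ra^{-\beta}S^0$ with stationary functions $\bar\phi^{u/s},\bar w^{u/s}$, and $\bar w^{u/s}>0$.
\item $\Gamma=\{\tau=p_0=\bar\phi^u=\bar\phi^s=0\}$. On $\Gamma$, the differentials of $p_0,\bar\phi^u,\bar\phi^s$ are independent and $\{\bar\phi^u,\bar\phi^s\}>0$.
\end{enumerate}
In this neighborhood we set $\Gamma^{u/s}=\{\bp=\phi^{u/s}=0\}$. Symbols defined near $\Gamma$ are tacitly extended to global ones.

The operators of \cite[Section 3.1]{Jia} satisfy these assumptions with $\varsigma=1$. Since terms smooth in $\tau$ are allowed there, in general one takes $\beta=\min\{\beta_T,1\}$. We do not need the assumption there that $\bar\phi^u$ is a coordinate on $X$.

Replacing $(P,\phi^u,\phi^s)$ by $(-P,\phi^s,-\phi^u)$ preserves our assumptions and reverses $\varsigma$. From now on $\mu_+=\max\{\varsigma\mu,0\}$, so Remark \ref{rmk:backward} is included in what follows.

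\subsection{Normalization of the operator}\label{sec:normal}
Let $\mathcal J$ denote the $S^0$-linear combinations of $\phi^u,\phi^s,\bp$ near $\Gamma$. The function
\[
b=\phi^s/\{\phi^u,\phi^s\}
\]
is homogeneous of degree one, and $\{\phi^u,b\}-1\in\phi^sS^0$. Put $p'=\hr^{m-1}p$. Then
\[
H_{p'}b\in wb+p'S^0,\qquad w:=w^s-\bH_p\log\{\phi^u,\phi^s\}.
\]

\begin{lmm}\label{lmm:rate}
$w-w^u\in\mathcal J$.
\end{lmm}

\begin{proof}
Jacobi's identity reads $H_{p'}\{\phi^u,b\}=\{H_{p'}\phi^u,b\}+\{\phi^u,H_{p'}b\}$. The left side lies in $\mathcal J$. Since $\hr H_{p'}b$ and $H_{p'}\phi^u$ lie in $\mathcal J$, the terms on the right equal $-w^u$ and $w$ modulo $\mathcal J$.
\end{proof}

In particular $w>0$ near $\Gamma$, and we extend it to be uniformly positive. Let $\Lambda_1,\Lambda_2$ be symmetric quantizations of $w^{-1/2}\hr^{-s-\kappa+m-1}$ and $w^{1/2}\hr^{-s-\kappa}$. With $\Lambda_2^{-1}$ denoting a parametrix, define
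\begin{equation}\label{eq:L}
L=i\Lambda_1\la t\ra^\mu P\la t\ra^{-\mu}\Lambda_2^{-1}\in\Psi^1 .
\end{equation}
Its principal symbol is $i\tilde p$, where $\tilde p=p'/w$. Write $H=H_{\tilde p}$. Near $\Gamma$ we have
\begin{equation}\label{eq:H}
Hb\in b+\tilde pS^0,\qquad H\phi^u\in-\frac{w^u}w\phi^u+\bp S^0,\qquad H\phi^s\in\frac{w^s}w\phi^s+\bp S^0,
\end{equation}
and $d:=H\log\hr^{-1}=O(t^{-\beta}+|\bp|)$.

Let $\gamma$ be the principal symbol of $-\Re L\in\Psi^0$. The factors $\Lambda_1$ and $\Lambda_2^{-1}$ contribute $\frac12H\log(\sigma(\Lambda_1)\sigma(\Lambda_2))$ to it, modulo $\bp S^0$. Thus
\begin{equation}\label{eq:gamma}
\gamma=w^{-1}\bp_1+\mu H\log\la t\ra+\big(s+\kappa-\tfrac{m-1}2\big)d+O(|\bp|+\hr).
\end{equation}
By \eqref{eq:gap}, there is a compact interval $\mathcal I$, disjoint from $\frac12+\N_0$, such that
\begin{equation}\label{eq:G}
\text{the eigenvalues of $\gamma$ lie in $\mathcal I$ near $\Gamma$.}
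\end{equation}
By assumption (3), the distance to $\Gamma$ within $\{\tau=0\}$ is $O(|\bar\phi^u|+|\bar\phi^s|+\hr^m|p_0|)$. Together with Lemma \ref{lmm:rate}, this gives near $\Gamma$
\begin{equation}\label{eq:U}
\begin{gathered}
\gamma\leq\kappa+e(t)|Ht|+C(|\phi^u|+|\phi^s|+|\bp|+\hr),\\
e(t)=\mu_+\la t\ra^{-1}+C_0\la t\ra^{-\beta}.
\end{gathered}
\end{equation}
Fix $c_*\geq\sup|Ht|$ and set
\[
\omega_0(y)=\exp\int_0^{c_*y}e(t)\,dt .
\]
This is a slow weight, and $\omega_0\lesssim\omega$ if $C$ in \eqref{eq:weights} is large enough.

From now on, $\Theta\in\Psi^1$ and $\Phi\in\Psi^0$ are symmetric quantizations of $b$ and $\phi^u$.

\begin{lmm}\label{lmm:conj}
Let $L_1\in L+\Psi^0$. If $r_0$ is small and $Q\in\Psi^0$ has wavefront set close to $\Gamma$, then for $|r|\leq r_0$,
\[
L_1(r)Q=\big(L_1+ir\Theta+rT_{0,r}+rT_{1,r}L_1+r^2\Theta T_{2,r}\big)Q+rK_r .
\]
Here the $T_{j,r}$ are smooth families in $\Psi^0$, and $K_r$ is a smooth residual family.
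\end{lmm}

\begin{proof}
The principal symbol of $L_1(r)$ is $i\tilde p_r$, where $\tilde p_r=\tilde p\circ\exp(-rH_b)$. By \eqref{eq:H} and $H_bb=0$, near $\Gamma$ we have $\partial_r\tilde p_r=b+c_r\tilde p_r$ with $c_r$ smooth in $S^0$. Solving this linear equation gives
\[
\tilde p_r=(1+rc_{1,r})\tilde p+(r+r^2c_{2,r})b .
\]
Take $T_{1,r}=\Op(c_{1,r})$ and $T_{2,r}=i\Op(c_{2,r})$. What remains is a smooth family which has order zero near $\WF'(Q)$ and vanishes at $r=0$.
\end{proof}

\subsection{The microlocal estimate}

\begin{thm}\label{thm:estimate}
Let $P,s,\mu,N,\ell,\omega$ be as in Theorem \ref{thm:main}. Let $\cU\supset\Gamma$ and $\cV\supset\Gamma^s\setminus\Gamma$ be open. Then there are $B_0,B_1,G\in\Psi_\infty^0$, with $B_0$ elliptic on $\Gamma$, $\WF'(G)\subset\cU$ and $\WF'(B_1)\subset\cU\cap\cV$, such that
\begin{equation}\label{eq:main}
\|B_0v\|_{s,\mu;1/(\ell\omega)}\lesssim\|B_1v\|_{s+\kappa,\mu}+\|GPv\|_{s+\kappa-m+1,\mu;\ell}+\|v\|_{-N,\mu}.
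\end{equation}
The left side is finite whenever the right side is.
\end{thm}

Theorem \ref{thm:main} follows by taking $\cU$ and $\cV$ to be the complements of the wavefront sets of $f$ and $v$ in its hypotheses.

\section{Positive commutator argument}\label{sec:comm}
Put $\kappa'=\kappa+\frac18$. Most of the work goes into the following a priori estimate.

\begin{prop}\label{prop:apriori}
Assume \eqref{eq:G} and \eqref{eq:U}. For any $\cU,\cV,N$ there are $B_0,B_1,G$ as in Theorem \ref{thm:estimate} such that, for $v\in H^1$,
\[
\|B_0v\|_{-\kappa,0;1/(\ell\omega_0)}\lesssim\cN:=\|B_1v\|+\|GLv\|_{0,0;\ell}+\|Gv\|_{-\kappa'}+\|v\|_{-N}.
\]
The estimate is uniform when $L$ varies by a bounded subset of $\Psi^0$, provided that \eqref{eq:G} and \eqref{eq:U} hold uniformly.
\end{prop}

The argument runs as follows.
\begin{enumerate}
\item In Section \ref{sec:step1} we control $\Phi^jv$ for large $j$, without loss.
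\item In Section \ref{sec:step2} we exchange each factor $\Phi$ for a factor $\la\Theta\ra^{-1}$. This controls $v$ without loss within distance $\hr$ of $\Gamma^s$. Only this step uses \eqref{eq:G}.
\item In Section \ref{sec:step3} we propagate this control to larger distances, treating $\log|\Theta|$ as a time variable.
\item In Section \ref{sec:combine} we sum over the scales and obtain Proposition \ref{prop:apriori}.
\item In Section \ref{sec:reg} we deduce Theorem \ref{thm:estimate}.
\end{enumerate}

We allow $B_1$ and $G$ to be enlarged finitely many times. We say that $z$ is \emph{controlled} in a space $\mathcal Y$ if $\|Tz\|_{\mathcal Y}\lesssim\cN$ for all $T\in\Psi^0$ with wavefront set in some fixed neighborhood of $\Gamma$. For the functions and spaces below, it suffices to check this for one $T$ that is elliptic on $\Gamma$. All choices depend only on seminorms of $L$ and on \eqref{eq:G} and \eqref{eq:U}, which gives the stated uniformity.

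We use the same type of cutoff in each step. Let $\chi_0\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, with $x\chi_0'(x)\leq0$. A \emph{standard cutoff} is $Q=\Op(\chi)$, where
\[
\chi=\chi_0(\tau/\delta)\chi_0(\phi^u/\delta)\chi_0(\phi^s/\delta')\chi_0(\bp/\delta'),\qquad 0<\delta'\ll\delta\ll1,
\]
near $\Gamma$, and $\chi=0$ elsewhere. For fixed $\delta$ and small $\delta'$, the part of $\supp\chi$ where $\max\{\tau,|\phi^u|\}\geq\delta$ lies in $\cV$, by compactness. So for $L_1\in L+\Psi^0$ a partition of unity gives
\begin{equation}\label{eq:split}
[L_1,Q]=E_{\rm ell}+E_{\rm in}+E_{\rm out}.
\end{equation}
These three operators lie in $\Psi^0$, and their wavefront sets lie respectively in
\[
\{\bp\neq0\},\qquad\cV\cap\{\tau+|\phi^u|>\delta/2\},\qquad\{|\phi^s|>3\delta'/4\}.
\]
Elliptic estimates give $\|E_{\rm ell}v\|_1+\|E_{\rm in}v\|\lesssim\cN$.

\subsection{Propagation with damping}\label{sec:step1}
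The following estimate is well known; compare \cite{Dy,Hi}.

\begin{lmm}\label{lmm:damped}
Let $L_1\in L+\Psi^0$ with $\sigma(\Re L_1)\geq c>0$ near $\Gamma$. There are $Q,G',B'\in\Psi^0$ with wavefront sets arbitrarily close to $\Gamma$, with $Q$ elliptic on $\Gamma$ and $\WF'(B')\subset\cV$, such that
\[
\|Qz\|\lesssim\|G'L_1z\|+\|B'z\|+\|z\|_{-N},\qquad z\in H^1.
\]
\end{lmm}

\begin{proof}
For a standard cutoff $Q$, the quadratic form $\Re\la QL_1z,Qz\ra$ has principal symbol $\sigma(\Re L_1)\chi^2-\chi H\chi$. By \eqref{eq:H}, $-\chi H\chi$ is the sum of a nonnegative symbol, a symbol supported in $\cV$, and an element of $\bp S^0$. Thus (F1) gives the estimate with an additional term $\|G'z\|_{-1/2}$.

Conjugating $L_1$ by $\Op(\hr^\alpha)$ changes $\sigma(\Re L_1)$ by a multiple of $d$, which vanishes at $\Gamma$. So the same estimate holds at each lower Sobolev order. Finitely many iterations, with nested cutoffs, remove the additional term.
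\end{proof}

Put $D_{-l}=\Op(\hr^l)$, with $D_0=I$, and define
\[
v_{j,l}=D_{-l}\Phi^jv,\qquad j,l\in\N_0 .
\]
We write $\equiv$ for equality microlocally near $\Gamma$. By \eqref{eq:H},
\[
L\Phi\equiv\Phi L-W\Phi+R+R'L,\qquad W=\Op(w^u/w),\quad R,R'\in\Psi^{-1}.
\]
Hence $(L+(j+1)W)\Phi^{j+1}\equiv(\Phi+R')(L+jW)\Phi^j+R_j\Phi^j$ with $R_j\in\Psi^{-1}$. Commutation with $\Phi$ lowers orders by one. So, by induction,
\[
(L+jW)\Phi^j\equiv TL+\sum_{i<j}T_i\Phi^i,\qquad T\in\Psi^0,\quad T_i\in\Psi^{i-j}.
\]
Applying $D_{-l}$, we obtain
\begin{equation}\label{eq:system}
L_{j,l}v_{j,l}\equiv T'Lv+\sum_{i<j}T_i'v_{i,j+l-i},\qquad T',T_i'\in\Psi^0 .
\end{equation}
Here $L_{j,l}\in L+\Psi^0$ and $\sigma(\Re L_{j,l})=jw^u/w+ld-\gamma$. Near $\Gamma$, this symbol is arbitrarily close to $j-\gamma$.

Fix an integer $N_0\geq2\kappa+2$.

\begin{prop}\label{prop:step1}
If $j+l=N_0$, then $v_{j,l}$ is controlled in $L^2$.
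\end{prop}

\begin{proof}
We use induction on $j$. If $j<\kappa+1$, then $l\geq\kappa'$, and the term $\|Gv\|_{-\kappa'}$ suffices. If $j\geq\kappa+1$, then $\sigma(\Re L_{j,l})\geq\frac12$ near $\Gamma$ by \eqref{eq:U}. We then apply Lemma \ref{lmm:damped} to \eqref{eq:system}.
\end{proof}

\subsection{The estimate at the stable manifold}\label{sec:step2}
In the model $L=\partial_t+x\partial_x+\frac12-\gamma$, the operator $i\Theta\Phi$ is $x\partial_x$. Subtracting it leaves $\partial_t+\frac12-\gamma$, which is invertible for $\gamma\neq\frac12$ and commutes with functions of $x$. The next lemma is the general form of this observation.

\begin{lmm}\label{lmm:hardy}
Let $L_1\in L+\Psi^0$, and suppose that $\sigma(\Re L_1)+\frac12$ is uniformly positive or uniformly negative near $\Gamma$. Let $Q\in\Psi^0$ have wavefront set close enough to $\Gamma$. Then for $k\geq1$, $z_0\in H^1$ and $z=Qz_0$,
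\[
\|z\|_{\cH^{-k}}\lesssim\|L_1z\|_{\cH^{-k}}+\|\Phi z\|_{\cH^{1-k}}+\|D_{-1}z\|_{\cH^{1-k}}+\|z_0\|_{-N}.
\]
\end{lmm}

\begin{proof}
Let $L_2=L_1-i\Theta\Phi$ and $R=i[\Phi,\Theta]-I$. The principal symbol of $R$ is $\{\phi^u,b\}-1$, a multiple of $\hr b$. Thus $R\equiv(\Theta T+T')D_{-1}$ with $T,T'\in\Psi^0$, and
\begin{equation}\label{eq:R}
\|Rz\|_{\cH^{-k}}\lesssim\|D_{-1}z\|_{\cH^{1-k}}+\|z_0\|_{-N}.
\end{equation}
Moreover, $\Re L_2=\Re L_1+\frac12+\frac12R$ has a definite symbol near $\Gamma$.

Let $\psi_0$ be admissible with $\psi_0(0)=1$ and $r_0$ small, and put $z_\lambda=\psi_0(\Theta/\lambda)z$. By \eqref{eq:local}, $z_\lambda$ is microlocalized where that symbol is definite. Applying G\r{a}rding's inequality to $\Re\la L_2z_\lambda,z_\lambda\ra$, and interpolating the $H^{-1/2}$ error, we get
\[
\|z_\lambda\|\lesssim\|L_2z_\lambda\|+\|z_0\|_{-N},\qquad\lambda\geq1.
\]
Taylor's formula gives $\Phi(r)=\Phi+r(I+R)+r^2T_{3,r}$ with $T_{3,r}$ smooth in $\Psi^0$. So the term $ir\Theta$ of Lemma \ref{lmm:conj} cancels in $L_2(r)$:
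\[
L_2(r)z=L_2z+r(T_{0,r}+T_{1,r}L_1-i\Theta R)z+r^2\Theta(T_{2,r}-iT_{3,r})z+rK_rz_0 .
\]
Write $\mathcal Y_\lambda=\cH_\lambda^{-k-1}$. By \eqref{eq:fourier} and Lemma \ref{lmm:avg},
\[
\|z_\lambda\|\lesssim\|L_1z\|_{\mathcal Y_\lambda}+\|\Theta\Phi z\|_{\mathcal Y_\lambda}+\|Rz\|_{\mathcal Y_\lambda}+\lambda^{-1}\|z\|_{\mathcal Y_\lambda}+\|z_0\|_{-N}.
\]
Square this and integrate against $\lambda^{-2k-1}d\lambda$ over $[\lambda_0,\infty)$. Uniformly for $\lambda_0\geq1$ and $x\in\R$,
\[
\int_{\lambda_0}^\infty\la x/\lambda\ra^{-2k-2}\frac{d\lambda}{\lambda^{2k+1}}\lesssim(\lambda_0+|x|)^{-2k}\lesssim\int_{\lambda_0}^\infty|\psi_0(x/\lambda)|^2\frac{d\lambda}{\lambda^{2k+1}} .
\]
Hence the term $\lambda^{-1}\|z\|_{\mathcal Y_\lambda}$ is absorbed once $\lambda_0$ is large. Fixing such a $\lambda_0$ and using \eqref{eq:R} finishes the proof.
\end{proof}

\begin{prop}\label{prop:step2}
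If $j,l,k\in\N_0$ and $j+l+k=N_0$, then $v_{j,l}$ is controlled in $\cH^{-k}$. In particular, $v$ is controlled in $\cH^{-N_0}$.
\end{prop}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $j$. The case $k=0$ is Proposition \ref{prop:step1}. Let $k\geq1$, and let $Q$ be a standard cutoff with small enough support. By \eqref{eq:G}, Lemma \ref{lmm:hardy} applies to $L_{j,l}$ and $z=Qv_{j,l}$. We estimate the terms on its right side.

Modulo residual terms, $\Phi z=Qv_{j+1,l}+Tv_{j,l+1}$ and $D_{-1}z=T'v_{j,l+1}$, where $T,T'\in\Psi^0$ are microlocalized in $\WF'(Q)$. Both are $O(\cN)$ in $\cH^{1-k}$, by the induction on $k$.

The term $QL_{j,l}v_{j,l}$ is $O(\cN)$ in $\cH^{-k}$, by \eqref{eq:system} and the induction on $j$. We split $[L_{j,l},Q]v_{j,l}$ as in \eqref{eq:split}. The first two pieces are $O(\cN)$ in $L^2$. Proposition \ref{prop:step1}, applied to $v_{j,l+k}$, shows that $v_{j,l}$ is controlled in $H^{-k}$. So the third piece is $O(\cN)$ in $\cH^{-k}$, by Lemma \ref{lmm:scale}(3).
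\end{proof}

\subsection{Propagation across scales}\label{sec:step3}
Fix a standard cutoff $Q$ with small enough support, and set
\[
u=Qv,\qquad\cM=\cN+\|u\|_{\cH^{-\kappa'}}<\infty .
\]
Then $\|u\|_{\cH^{-N_0}}\lesssim\cN$ by Proposition \ref{prop:step2}. We have $Lu=f_1+f_2+f_3$, where $f_1=QLv+E_{\rm ell}v$, $f_2=E_{\rm in}v$ and $f_3=E_{\rm out}v$. Using Lemma \ref{lmm:scale}(3) for $f_3$, we get
\begin{equation}\label{eq:f}
\|f_1\|_{0,0;\ell}+\|f_2\|+\|f_3\|_{\cH^{-\kappa'}}\lesssim\cN .
\end{equation}
Let $\psi\not\equiv0$ be admissible, real and even, with $\psi(0)=0$ and $r_0$ small. For $\theta\geq0$, put
\[
\lambda=e^\theta,\qquad\Pi=\psi(\Theta/\lambda),\qquad U(\theta)=\lambda^{-\kappa}\Pi u .
\]

\begin{lmm}\label{lmm:evolution}
We have
\begin{equation}\label{eq:evolution}
(\partial_\theta+\kappa+L)U=\lambda^{-\kappa}\Pi Lu+O_{L^2}(\lambda^{-7/8}\cM).
\end{equation}
Moreover, $\|U\|_{-\varkappa}\lesssim\lambda^{1/8-\varkappa}\cM$ for $0\leq\varkappa\leq1$, and $\|\Op(\bp)U\|\lesssim\lambda^{-7/8}\cM$.
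\end{lmm}

\begin{proof}
Insert Lemma \ref{lmm:conj} into \eqref{eq:fourier}. The term $ir\Theta$ contributes $(\Theta/\lambda)\psi'(\Theta/\lambda)u=-\partial_\theta(\Pi u)$. By Lemma \ref{lmm:avg} and \eqref{eq:f}, the terms containing $T_{j,r}$ or $K_r$ contribute $O(\lambda^{\kappa'-1}\cM)$. This proves \eqref{eq:evolution}.

The bound on $U$ is \eqref{eq:band}. The same inequality, applied also to $x\psi'(x)$, shows that $\partial_\theta U$ and $\lambda^{-\kappa}\Pi Lu$ are $O(\lambda^{-7/8}\cM)$ in $H^{-1}$. Hence so is $LU$. Finally, $\|\Op(\bp)U\|\lesssim\|LU\|_{-1}+\|U\|_{-1}$.
\end{proof}

We now construct a commutant for \eqref{eq:evolution}. Let $\chi_1=\chi_0(4\phi^s/\delta')$ and $Q_1=\Op(\chi_1)$. The support of $\chi_1$ is disjoint from $\WF'(E_{\rm out})$. With $\epsilon>0$ to be chosen, write
\begin{gather*}
\varrho=e^{-\epsilon\theta},\qquad y=\log\hr^{-1},\qquad\mathsf H=\partial_\theta+H,\qquad
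\mathfrak e=\varrho^{-1}\bp^2+\lambda^{1/2}\hr,\\
q=|\phi^u|+|\phi^s|+\tau^2+\varrho+\la y-\theta\ra^{-2}+y^{-1}.
\end{gather*}

\begin{lmm}\label{lmm:commutant}
There is a scalar symbol $a\in S^0$, depending smoothly on $\theta\geq0$, with $\omega_0(\theta)^{-2}\chi_1^2\lesssim a\lesssim\chi_1^2$, such that
\begin{equation}\label{eq:escape}
\mathsf Ha+2(\gamma-\kappa)a\leq-qa+C\mathfrak e
\end{equation}
in a neighborhood of $\Gamma$ that is independent of $\theta$ and $Q$. The seminorms of $a$ and $\partial_\theta a$ involving $j$ derivatives are $O(\varrho^{-j})$.
\end{lmm}

\begin{proof}
Let $F$ be smooth and nondecreasing, with $F'=1$ on $[0,2]$ and $F'=0$ on $[3,\infty)$. Consider the bounded function
\[
g=\sqrt{(\phi^u)^2+\varrho^2}-\sqrt{(\phi^s)^2+\varrho^2}+\varsigma\tau+\arctan(y-\theta)-F(\theta/y)+K_1\varrho .
\]
We work where $|d|\leq\frac16$. By \eqref{eq:H} and the inequality $\phi^2(\phi^2+\varrho^2)^{-1/2}\geq|\phi|-\varrho$, the first two terms contribute at most $-c(|\phi^u|+|\phi^s|)+C(\varrho+|\bp|)$ to $\mathsf Hg$. For the other terms,
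\begin{gather*}
\mathsf H(\varsigma\tau)\leq-c\tau^2,\qquad\mathsf H\arctan(y-\theta)\leq-\tfrac12\la y-\theta\ra^{-2},\qquad\mathsf H\varrho=-\epsilon\varrho,\\
\mathsf HF(\theta/y)=y^{-1}F'(\theta/y)(1-\theta d/y)\geq\tfrac12y^{-1}-\lambda^{1/2}\hr .
\end{gather*}
The last inequality uses that $\lambda^{1/2}\hr\geq1$ when $\theta\geq2y$. Since $|\bp|\leq\varrho+\mathfrak e$, a large $K_1$ gives $\mathsf Hg\leq-cq+C\mathfrak e$.

To handle the term $e(t)|Ht|$ in \eqref{eq:U}, let $\tilde e$ be smooth, with $0\leq\tilde e\leq e$, $\tilde e=0$ for $t\leq0$ and $\tilde e=e$ for $t\geq1$. Set
\[
\Omega=\int_0^{c_*\theta}\tilde e(t-\varsigma t')\,dt' .
\]
Since $e$ is nonincreasing on $[0,\infty)$, we have $0\leq\Omega\leq\log\omega_0(\theta)$. All derivatives of $\Omega$ of positive order are bounded. Near $\Gamma$,
\[
\mathsf H\Omega=|Ht|\,e(t)+(c_*-|Ht|)\,\tilde e(t-\varsigma c_*\theta)\geq|Ht|\,e(t).
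\]

Take $a=\chi_1^2\exp(2K_2g-2\Omega)$. By \eqref{eq:H}, $\chi_1H\chi_1\leq C|\bp|\chi_1$. So differentiating $\chi_1^2$ contributes at most $\varrho a+C\mathfrak e$. By \eqref{eq:U}, the left side of \eqref{eq:escape} is therefore at most $(C'-2cK_2)qa+C\mathfrak e$, with $C'$ independent of $K_2$. We choose $K_2$ large. The bounds on $a$ and its seminorms follow from its formula.
\end{proof}

Define
\[
\varphi_\theta(y)=\omega_0(\theta)^{-1}\big(\varrho+\la y-\theta\ra^{-2}+y^{-1}\big)^{1/2}.
\]
We have $|\partial_y^j\varphi_\theta|\lesssim\varphi_\theta\lesssim1$, uniformly in $\theta$. By (F2), the operators $\varphi_\theta(\log\la D\ra)$ form a bounded family in $\Psi^0$.

\begin{prop}\label{prop:step3}
If $\epsilon$ is small enough, then for every $\theta_0\geq0$,
\begin{equation}\label{eq:step3}
\int_{\theta_0}^\infty\|\varphi_\theta(\log\la D\ra)Q_1U\|^2d\theta\leq C_{\theta_0}\cN^2+Ce^{-\theta_0/4}\cM^2,
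\end{equation}
with $C$ independent of $\theta_0$.
\end{prop}

\begin{proof}
Let $A$ be a symmetric quantization of $a$. Choose $E_2,E_3\in\Psi^0$ that equal $I$ microlocally on $\WF'(E_{\rm in})$ and $\WF'(E_{\rm out})$ respectively, with $\WF'(E_2)\subset\{\tau+|\phi^u|>\delta/2\}$ and $\WF'(E_3)\cap\supp\chi_1=\emptyset$.

The computation below involves a number of derivatives of $a$ that is independent of $\epsilon$. Its constants are therefore $O(\varrho^{-J})$ for a fixed $J\geq1$. We take $\epsilon\leq\min\{\frac18,\frac1{2J}\}$, so that $\varrho^{-J}\leq\lambda^{1/2}$. If $\kappa>0$, we also require $\epsilon\leq\kappa$.

We have
\begin{equation}\label{eq:energy}
\partial_\theta\la AU,U\ra=\la\mathcal CU,U\ra+2\Re\la(\partial_\theta+\kappa+L)U,AU\ra,
\end{equation}
where $\mathcal C=\partial_\theta A-2\kappa A-AL-L^*A\in\Psi^0$. The principal symbol of $\mathcal C$ is the left side of \eqref{eq:escape}. On the other hand, the quadratic form
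\[
\mathcal D=\|\varphi_\theta(\log\la D\ra)Q_1U\|^2+\varrho\|AU\|^2+\|(\log\la D\ra)^{-1/2}AU\|^2+\|E_2^*AU\|^2
\]
has principal symbol $O(qa)$. By \eqref{eq:local}, $U$ is microlocalized where \eqref{eq:escape} holds, up to an error $O(\lambda^{-1}\cN)$ in $L^2$. Thus (F1) and Lemma \ref{lmm:evolution} give
\begin{equation}\label{eq:garding}
\begin{split}
\la\mathcal CU,U\ra+c\mathcal D&\lesssim\lambda^{1/2}\big(\|U\|_{-1/2}^2+\|\Op(\bp)U\|^2+\lambda^{-7/8}\cM^2\big)\\
&\lesssim\lambda^{-1/4}\cM^2 .
\end{split}
\end{equation}

It remains to estimate the last term of \eqref{eq:energy}, using \eqref{eq:evolution}. Since $\|AU\|\lesssim\lambda^{5/8}\cM$, any error of size $\lambda^{-7/8}\cM$ in $L^2$ contributes $O(\lambda^{-1/4}\cM^2)$. For $j=2,3$ we have
\[
(I-E_j)\Pi f_j=\Pi(I-E_j)f_j+[\Pi,E_j]f_j .
\]
This is $O(\lambda^{\kappa'-1}\cN)$, by \eqref{eq:band} with $\alpha=-1$ for the first term and by \eqref{eq:commutator} for the second. So we may replace $\Pi f_j$ by $E_j\Pi f_j$.

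As $E_3^*A\in\Psi^{-1}$, the contribution of $f_3$ is bounded by a multiple of
\[
\lambda^{-\kappa}\|\Pi f_3\|\,\lambda^{1/2}\|U\|_{-1}\lesssim\lambda^{-1/4}\cM^2 .
\]
The contribution of $f_2$ is at most $\frac c4\mathcal D+C\|\Pi f_2\|^2$. By \eqref{eq:square}, $\int_0^\infty\|\Pi f_2\|^2d\theta\lesssim\cN^2$.

For $f_1$ there are two cases. If $\kappa>0$, then $\lambda^{-\kappa}\leq\varrho$, and the contribution is at most $\frac c4\mathcal D+C\varrho\cN^2$. If $\kappa=0$, put $T=(\log\la D\ra)^{1/2}$. The contribution is then at most $\frac c4\mathcal D+C\|T\Pi f_1\|^2$. Since $[T,\Theta]\in\Psi^0$, the estimates \eqref{eq:commutator}, \eqref{eq:square} and \eqref{eq:f} give
\[
\int_0^\infty\|T\Pi f_1\|^2d\theta\lesssim\|Tf_1\|^2+\|f_1\|^2\lesssim\cN^2 .
\]

We now integrate \eqref{eq:energy} over $[\theta_0,\theta_1]$. At $\theta_0$ we have $|\la AU,U\ra|\leq C_{\theta_0}\|u\|^2_{\cH^{-N_0}}\leq C'_{\theta_0}\cN^2$. At $\theta_1$, (F1) gives $\la AU,U\ra\geq-Ce^{-\theta_1/4}\cM^2$. Letting $\theta_1\to\infty$ proves \eqref{eq:step3}.
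\end{proof}

\subsection{Combining estimates}\label{sec:combine}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
We first show that $\cM\lesssim\cN$. Lemma \ref{lmm:scale}(3) gives $\|(I-Q_1)u\|_{\cH^{-\kappa'}}\lesssim\cN$. When $|x|$ exceeds a fixed multiple of $e^{\theta_0}$, we have $\int_{\theta_0}^\infty\lambda^{-2\kappa'}\psi(x/\lambda)^2d\theta\gtrsim|x|^{-2\kappa'}$. On the rest of the spectrum of $\Theta$ we use the $\cH^{-N_0}$ bound. This gives
\[
\cM^2\leq C_{\theta_0}\cN^2+C\int_{\theta_0}^\infty\lambda^{-2\kappa'}\|\Pi Q_1u\|^2d\theta .
\]
By \eqref{eq:commutator}, the integrand is at most $2\lambda^{-1/4}\|Q_1U\|^2+C\lambda^{-2}\cM^2$. Also $\lambda^{-1/4}\lesssim\varrho\,\omega_0(\theta)^{-2}\leq\varphi_\theta^2$. So \eqref{eq:step3} yields $\cM^2\leq C_{\theta_0}\cN^2+Ce^{-\theta_0/4}\cM^2$, and a large $\theta_0$ gives $\cM\lesssim\cN$. Returning to \eqref{eq:step3} with $\theta_0=0$, we obtain
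\begin{equation}\label{eq:scales}
\int_0^\infty\|\varphi_\theta(\log\la D\ra)Q_1U\|^2d\theta\lesssim\cN^2 .
\end{equation}

Let $Z=\la D\ra^{-\kappa}\big((\ell\omega_0)(\log\la D\ra)\big)^{-1}\in\Psi^{-\kappa}$ and $z=ZQ_1u$. We must show that $\|z\|\lesssim\cN$. Lemma \ref{lmm:scale}(2) gives $\|z\|_{\cH^{-1/8}}\lesssim\cM$. Hence, by the spectral theorem,
\[
\|z\|^2\lesssim\cN^2+\int_0^\infty\|\Pi z\|^2d\theta .
\]
Let $\mathbf 1_\theta$ be the spectral projection of $\la D\ra$ onto $[c_0\lambda,\infty)$. Then
\[
\|\Pi z\|^2\leq\|\mathbf 1_\theta\Pi z\|^2+c_0^2\lambda^2\|\Pi z\|_{-1}^2 .
\]
By \eqref{eq:square}, the integral of the last term is absorbed into $\|z\|^2$ if $c_0$ is small. By \eqref{eq:commutator},
\[
\Pi z=\lambda^\kappa ZQ_1U+O_{L^2}(\lambda^{-7/8}\cM).
\]
Finally, suppose that $y\geq\max\{1,\theta+\log c_0\}$. Then $\omega_0(\theta)\lesssim\omega_0(y)$, and therefore
\[
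\frac{e^{-\kappa(y-\theta)}}{\ell(y)\omega_0(y)}\lesssim\varphi_\theta(y).
\]
Here we use the term $\la y-\theta\ra^{-2}$ of $\varphi_\theta$ if $\kappa>0$, and the term $y^{-1}$ if $\kappa=0$. It follows that
\[
\|\mathbf 1_\theta\lambda^\kappa ZQ_1U\|\lesssim\|\varphi_\theta(\log\la D\ra)Q_1U\| .
\]
Now \eqref{eq:scales} proves the proposition with $B_0=Q_1Q$.
\end{proof}

\subsection{Regularization}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
We first remove the assumption $v\in H^1$ from Proposition \ref{prop:apriori}. Let $v\in H^{-N}$, where we may take $N\geq0$. For $0<\eta\leq1$, set $j_\eta=(1+\eta\hr^{-1})^{-N-1}$ and $J_\eta=\Op(j_\eta)$. Then $J_\eta v\in H^1$.

The symbolic derivatives of $j_\eta$ are bounded by multiples of $j_\eta$, uniformly in $\eta$. So the parametrix construction gives $[L,J_\eta]=Y_\eta J_\eta+R_\eta$. Here $R_\eta$ is uniformly residual, $Y_\eta$ is bounded in $\Psi^0$, and $\sigma(Y_\eta)=H\log j_\eta=O(|d|)$. Thus
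\[
(L-Y_\eta)J_\eta v=J_\eta Lv+R_\eta v .
\]
The operators $L-Y_\eta$ satisfy \eqref{eq:G} and \eqref{eq:U} uniformly, after we increase $C_0$ and $C$. We apply Proposition \ref{prop:apriori} to $L-Y_\eta$ and $J_\eta v$. After enlarging $B_1$ and $G$, the right side is bounded by a multiple of $\cN$, uniformly in $\eta$. Weak compactness, as $\eta\to0$, gives the estimate for every $v$ with $\cN<\infty$.

Now let $v$ be as in the theorem. We apply this result to $\Lambda_2\la t\ra^\mu v$, with $N$ adjusted. By \eqref{eq:L} and elliptic estimates, we obtain \eqref{eq:main} with an additional term $\|Gv\|_{s-1/8,\mu}$ on the right, where $\WF'(G)$ is as close to $\Gamma$ as we wish.

If $s-\frac18\leq-N$, this term is redundant. Otherwise, suppose that \eqref{eq:main} is known at the order $s-\frac1{16}$. Since $(\ell\omega)(y)\lesssim e^{y/16}$, its left side controls $\|Gv\|_{s-1/8,\mu}$ once $\WF'(G)$ is small enough. Its right side is dominated by the right side at the order $s$. Induction in steps of $\frac1{16}$ completes the proof.
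\end{proof}

\begin{rmk}\label{rmk:beta}
The value of $\beta$ entered the proof only through \eqref{eq:U} and the bound on $d$. Suppose that $P$ is symmetric and that $\bH_p\log\hr=O(t^{-\beta'})$ near $\Gamma$. By \eqref{eq:gamma}, we may then use $\beta'$ in place of $\beta$ in \eqref{eq:weights}.
\end{rmk}

\section{Application to Kerr(-de Sitter) spacetimes and their perturbations}\label{sec:kerr}

\subsection{Dynamics under perturbation}
Let $g_{\mathfrak m,\mathfrak a}$ be a subextremal Kerr(-de Sitter) metric with cosmological constant $\Lambda\geq0$. Let $g$ be a Lorentzian metric such that $g-g_{\mathfrak m,\mathfrak a}$ and all its derivatives are $O(t^{-\beta})$ near the spatial projection of the trapped set. We embed a neighborhood of this compact set in a closed manifold $X$.

We use the following known result. On each component of the characteristic set, the dual metric function of $g$ satisfies assumptions (1)--(3) of Section \ref{sec:assumptions}. The stationary dynamics is described in \cite{Dy15} and \cite[Theorem 3.2]{PV}, and the perturbed manifolds are constructed in \cite[Theorem 4.3, Lemma 4.6]{Hi}. These statements are assembled in \cite[Propositions 5.1, 5.3, Theorem 5.5]{Jia}.

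On each component we use the sign of $\pm\Box_g$ for which $\bH_pt>0$. The operator $\Box_g$ is symmetric for the metric density. After conjugation by the square root of the ratio of that density to a stationary one, we have $\bp_1=0$.

\subsection{The logarithmic loss}

\begin{coro}
Suppose that $\beta>1$. Alternatively, suppose that $\Lambda=0$, $\beta>0$, and $\partial_tg=O(t^{-\beta'})$ for some $\beta'>1$. Then for all $s,\mu,N$, with operators as in Theorem \ref{thm:estimate},
\[
\|B_0v\|_{s,\mu;\,y^{-1/2-\mu_+}}\lesssim\|B_1v\|_{s,\mu}+\|G\Box_gv\|_{s-1,\mu;\,y^{1/2}}+\|v\|_{-N,\mu}.
\]
\end{coro}

\begin{proof}
The first case is Theorem \ref{thm:estimate} with $\kappa=0$.

For the second, let $\Delta(r)=r^2-2\mathfrak mr+\mathfrak a^2$. On $\Gamma$, the radius is a critical point of $((r^2+\mathfrak a^2)\xi_t+\mathfrak a\xi_\varphi)^2/\Delta(r)$ with a positive critical value \cite[Proposition 5.1]{Jia}. Since $\Delta'>0$ outside the event horizon, $\xi_t\neq0$ on $\Gamma$. We may therefore take $\hr=|\xi_t|^{-1}$ near $\Gamma$. Then $\bH_p\log\hr=O(|\partial_tg|)$, and Remark \ref{rmk:beta} applies.
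\end{proof}

The second case covers perturbations of Kerr with any positive rate of decay, provided that $t\partial_tg$ also decays at a positive rate.

\subsection{Exponential weights}
Let $\nu_-$ and $\nu_+$ be the minimum and maximum of $\bar w^u/\bH_{p_0}t$ on $\Gamma$. For Schwarzschild(-de Sitter) spacetimes, both equal $\nu=(1-9\Lambda\mathfrak m^2)^{1/2}/(3\sqrt3\,\mathfrak m)$.

\begin{coro}
Suppose that $\beta>1$, that $\alpha>0$, and that $[\alpha/\nu_+,\alpha/\nu_-]$ does not meet $\frac12+\N_0$. Then, with $\kappa=\alpha/\nu_-$,
\[
\|B_0e^{\alpha t}v\|_s\lesssim\|B_1e^{\alpha t}v\|_{s+\kappa}+\|Ge^{\alpha t}\Box_gv\|_{s+\kappa-1}+\|e^{\alpha t}v\|_{-N}.
\]
\end{coro}

\begin{proof}
Conjugating by $e^{\alpha t}$ keeps the principal symbol and gives $\bp_1=\alpha\bH_pt$. We apply Theorem \ref{thm:estimate} with $\mu=0$.
\end{proof}

When $\mathfrak a=0$, this allows every decay rate $\alpha\notin\nu(\frac12+\N_0)$. The hypothesis of \cite{Hi,Jia} requires $\alpha<\nu/2$.

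\section{Sharpness of the estimates}\label{sec:sharp}
Let $X=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,z)$ and dual variables $(\xi,\eta)$. Let $\vartheta$ be smooth, real and periodic, with $\vartheta(x)=x$ for $|x|\leq2$. Put $\mathsf D_x=\frac12(\vartheta(x)D_x+D_x\vartheta(x))$, and define $\mathsf D_z$ likewise. For $\kappa,c\geq0$, consider
\begin{equation}\label{eq:model}
P=D_t+\mathsf D_x-c\la t\ra^{-\beta}\mathsf D_z+i\kappa .
\end{equation}
The assumptions of Section \ref{sec:assumptions} hold with $m=1$ and
\[
\hr=\eta^{-1},\quad\phi^u=\xi/\eta,\quad\phi^s=x,\quad\Gamma=\{\tau=x=\xi=\xi_t=0,\ \eta>0\}.
\]
Here $\bar w^{u/s}=1$ and $\bp_1=\kappa$. The operator is stationary if $c=0$, and symmetric if $\kappa=0$.

We take $s=1-\kappa$ and $N$ large. We let $\cU\subset\{t>2,\ |x|<1,\ \eta>0\}$, and we let $\cV$ be the complement of $\{\tau=\xi=\xi_t=0\}$.

\begin{prop}\label{prop:sharp}
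Let $B_0,B_1,G$ be any operators with the microlocal properties listed in Theorem \ref{thm:estimate}.
\begin{enumerate}
\item Let $\mu\geq0$, and suppose that \eqref{eq:main} holds with a slow weight $\varpi$ in place of $1/(\ell\omega)$. If $c=0$, then $\varpi(y)\lesssim y^{-\mu}/\ell(y)$. If $c>0$ and $\kappa=\mu=0$, then $\varpi(y)\lesssim y^{-c}$ when $\beta=1$, and $\varpi(y)\lesssim\exp(-c'y^{1-\beta})$ for some $c'>0$ when $\beta<1$.
\item If $c=\mu=0$, then \eqref{eq:main} with $\omega=1$ fails when $\ell$ on its right side is replaced by a slow weight $\tilde\ell=o(\ell)$.
\item If $c=0$ and $\kappa\in\frac12+\N_0$, then $\|B_0v\|_s\lesssim\|B_1v\|_{s'}+\|GPv\|_{s'}+\|v\|_{-N}$ fails for every $s'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0\neq\varphi\in C_c^\infty((1,2))$ and $h(t)=\exp\int_0^tc\la t'\ra^{-\beta}dt'$. Let $\chi$ be smooth, with $\chi=0$ for $t\leq0$ and $\chi=1$ for $t\geq1$. For large $n$, define
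\[
v_n=\chi(t)\chi_0(x)\,n^{-1}e^{\kappa t}\,(ne^{-t})^{1/2}\varphi(ne^{-t}x)\,h^{1/2}\varphi(hz)e^{inhz}.
\]
This function is supported in $0\leq t\leq\log(2n)$. It solves $Pv_n=0$ in $\{t>1,\ |x|<1\}$.

\emph{Upper bounds.} Integration by parts in $z$ gives $\|v_n\|_{-N,\mu}\to0$. Since $Pv_n$ vanishes near $\WF'(G)$, it also gives $GPv_n\to0$ in all the norms considered.

The set $\WF'(B_1)$ is covered by $\{t<T_1\}$, for some $T_1$, together with $\{\bp\neq0\}$ and $\{\xi\neq0\}$. We split $B_1$ accordingly. The first part contributes $O(1)$ to $\|B_1v_n\|_{1,\mu}$, and the second contributes $o(1)$ by ellipticity. Fix an integer $k\geq\kappa+1$. The third part lies in $\Psi_\infty^{-k}D_x^k$ modulo a smoothing operator, and
\begin{equation}\label{eq:incoming}
\|D_x^kv_n\|_{1-k,\mu}^2\lesssim\|\la D_z\ra^{1-k}D_x^k\la t\ra^\mu v_n\|^2\lesssim\int_0^\infty\la t\ra^{2\mu}e^{2(\kappa-k)t}dt .
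\end{equation}
So the right side of \eqref{eq:main} is $O(1)$ for $v=v_n$.

\emph{Lower bounds.} Let $T$ be a large constant, depending on $B_0$. Let $\chi_n(t)$ be a cutoff with uniformly bounded derivatives, supported in $[\frac14\log n,\log n-T]$, and suppose that $h$ is comparable to a number $h_n$ on its support. Then $\chi_nv_n$ is supported in $|x|\leq2e^{-T}$. It is the product of $e^{inhz}$ and an amplitude whose derivatives cost $O(n^{3/4})$ each. Moreover, $d(nhz)=nh(dz+o(1)\,dt)$.

By non-stationary phase, modulo $O(n^{-\infty})$ the function $\chi_nv_n$ is microlocalized in the elliptic set of $B_0$, at frequencies comparable to $nh_n$. Therefore
\begin{equation}\label{eq:lower}
\varpi(\log(nh_n))\,(nh_n)^{1-\kappa}\|\la t\ra^\mu\chi_nv_n\|\lesssim\|B_0v_n\|_{1-\kappa,\mu;\varpi}+o(1).
\end{equation}

(1) Let $\chi_n$ be a bump of unit width next to $t=\log n-T$. Then $\|\la t\ra^\mu\chi_nv_n\|$ is comparable to $n^{\kappa-1}(\log n)^\mu$. We obtain
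\[
\varpi(\log(nh_n))\,h_n^{1-\kappa}(\log n)^\mu\lesssim1,\qquad h_n=h(\log n).
\]
Since $\log(nh_n)\sim\log n$, this proves all the claims except the one for $c=\kappa=0$. In that case we take $\chi_n=\tilde\chi(t/\log n)$, where $0\neq\tilde\chi\in C_c^\infty((\frac14,\frac12))$. Then $\|\la t\ra^\mu\chi_nv_n\|$ is comparable to $n^{-1}(\log n)^{\mu+1/2}$, and \eqref{eq:lower} gives the claim.

(2) If $\kappa=0$, we test the estimate on $\tilde\chi(t/\log n)v_n$. As above, the left side is bounded below. The forcing term is $O(\tilde\ell(\log n)(\log n)^{-1/2})+o(1)$, so it tends to zero. The other terms also tend to zero, because the integral in \eqref{eq:incoming} now starts at $\frac14\log n$.

If $\kappa>0$, we test the estimate on $\chi(t-t_0)v_n$ with $t_0>T_1+1$. As $n\to\infty$, the left side stays above a positive constant that is independent of $t_0$. The forcing term tends to zero because $\tilde\ell\to0$. By \eqref{eq:incoming}, with the integral starting at $t_0$, the $B_1$-term is at most $Ce^{-t_0}+o(1)$. A large $t_0$ gives a contradiction.

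(3) Let $\kappa=j+\frac12$ and $v=\tilde\chi(e^{-n}t)\chi_0(x)x^je^{inz}$, with $n\in\N$. Since $(\mathsf D_x+i\kappa)x^j=0$ for $|x|<2$, we have $\|B_1v\|_{s'}+\|GPv\|_{s'}=O(n^{-\infty})\|v\|$. On the other hand, $\|B_0v\|_s\gtrsim n^s\|v\|$ and $\|v\|_{-N}\lesssim n^{-N}\|v\|$. We let $n\to\infty$.
\end{proof}

\end{document}
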